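# A short proof of the Wiener criterion at infinity for the p-Laplacian on weighted graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Hao's Wiener criterion for $p$-massive sets on weighted graphs with volume doubling and a Poincaré inequality. Both implications come from one iteration, which tracks the energies of the truncations $\min(w,t)$ of a function. No Harnack inequality, Sobolev inequality or potential estimate is quoted. The proof also removes the ellipticity condition $(p_0)$ and gives a two-sided estimate for equilibrium potentials.

## 1. Introduction

### Setting and results

Fix $p>1$ and put $q=p-1$. Let $V$ be an infinite, connected, locally finite graph with symmetric edge weights $\mu_{xy}>0$ and vertex measure $\mu(x)=\sum_{y\sim x}\mu_{xy}$. Orient each edge $e=xy$ arbitrarily and write $\nabla_e f=f(x)-f(y)$. With $\langle t\rangle=|t|^{q}\operatorname{sgn}t$, define
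$$
Lf(x)=\sum_{y\sim x}\mu_{xy}\langle f(x)-f(y)\rangle,\qquad
D(f;S)=\sum_{e\subset S}\mu_e|\nabla_e f|^p,\qquad D(f)=D(f;V).
$$
Thus $L=-\mu\Delta_p$, and $f$ is *superharmonic* if $Lf\ge0$ on $V$. For finite sets $F\subset U$, let
$$
\operatorname{cap}(F,U)=\inf\{D(f): f=1\text{ on }F,\ f=0\text{ outside }U\}.
$$
A set $\Omega$ is *$p$-massive* if there is a function $v$ with $v=1$ outside $\Omega$, and with $0<v<1$ and $Lv=0$ on $\Omega$.

Let $d$ be the graph distance. For $r>0$ let $B=B(x,r)=\{y:d(x,y)\le r\}$ and $aB=B(x,ar)$. Write $f_B$ for the $\mu$-mean of $f$ over $B$. As in [Hao], we assume throughout that, for all balls of all real radii $r>0$ and all $f$,
$$
\mu(2B)\le C_D\,\mu(B),\tag{VD}
$$
$$
\frac1{\mu(B)}\sum_{y\in B}|f(y)-f_B|\,\mu(y)\le C_P\,r\left(\frac{D(f;2B)}{\mu(2B)}\right)^{1/p}.\tag{P}
$$
Positive constants $c,C$ depend only on $p,C_D,C_P$. A subscript indicates a further dependence.

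Given $A\subset V$ and $o\in V$, put, for $n\ge0$,
$$
B_n=B(o,2^n),\qquad A_n=A\cap B_n,\qquad
\omega_n=\left(\frac{\operatorname{cap}(A_n,B_{n+1})}{\operatorname{cap}(B_n,B_{n+1})}\right)^{1/(p-1)}.
$$

**Theorem 1.** *Let $\Omega\subset V$ be nonempty and connected, let $A=V\setminus\Omega$, and let $o$ be any vertex. Then $\Omega$ is $p$-massive if and only if $\sum_n\omega_n<\infty$.*

We deduce this from a quantitative statement.

**Theorem 2.** *Let $A\subset V$ and $o\in V$ be arbitrary. Let $u$ be the smallest nonnegative superharmonic function with $u\ge1$ on $A$, and put $W_n=\sum_{k\ge n}\omega_k$. Then for all $n\ge0$,*
$$
\frac{W_n}{C+W_n}\ \le\ \min_{B_n}u\ \le\ C\,W_n ,
$$
*where the left side is read as $1$ if $W_n=\infty$.*

### Earlier work

The best previous result is due to Hao [Hao, Theorem 1.5]. It states that, under (VD) and (P), the series converges for some $o\in\Omega$ if the infinite connected set $\Omega$ is $p$-massive. It states the converse under the additional condition
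$$
\mu_{xy}\ge\mu(x)/p_0\quad\text{for all }x\sim y.\tag{$p_0$}
$$
In the body of that paper (Theorem 5.7), $(p_0)$ is attached to the other implication. Theorem 1 covers both readings. The case $p=2$ on $\mathbb Z^d$ goes back to Itô and McKean [IM].

Hao's proof, the only one I know on graphs for general $p$, uses separate machinery for the two implications. One combines capacity estimates for level sets with the Harnack inequality of Holopainen and Soardi [HS]. The other proves a Wolff potential estimate by the method of Kilpeläinen and Malý [KM], using a weighted Caccioppoli inequality and a quoted Sobolev inequality.

In the continuum, the nonlinear Wiener criterion is due to Maz'ya [Ma] and to Kilpeläinen and Malý [KM]; see [Bj] for metric spaces. Other proofs of the Wolff potential estimate appear in [TW], [KK], [Ha] and [Y]. These take Harnack-type inequalities as input, so a complete proof along those lines must first develop the De Giorgi–Moser theory.

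### What is new

The main contribution is the proof. A capacitary potential satisfies $D(w\wedge t)\le\text{const}\cdot t$, where $w\wedge t=\min(w,t)$. We show that a local version of this inequality reproduces itself when we shrink the ball and raise the zero level (Lemma 5). The proof needs only Hölder's inequality, a weak Sobolev inequality, and a test function that is a cutoff times a truncation.

Iterating gives Proposition 6. Applied to a potential, it yields the upper bound in Theorem 2. Applied to a logarithm, it yields the pointwise estimate needed for the lower bound. One iteration therefore replaces both the Harnack theory and the Caccioppoli argument of [KM].

The removal of $(p_0)$ and Theorem 2 are by-products. Condition $(p_0)$ does not follow from the other hypotheses. For example, take $\mathbb Z^2$ with unit weights and add all diagonals of unit squares, with weights in $(0,1]$ having infimum $0$.

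Several ingredients are classical, and we reprove what we use:

- Lemma 3 follows Hajłasz and Koskela [HK].
- Lemma 4 is the truncation estimate for equations with measure data [BG], [B+].
- The idea of raising levels along shrinking balls comes from De Giorgi and [KM].
- The logarithmic test function in Lemma 7 is Moser's [Mo].

## 2. Standard facts

For a ball $B$ of radius $r$, a set $S$ and a function $f$, write
$$
\gamma(B)=\frac{\mu(B)}{r^p},\qquad P_B(S)=\frac{\mu(S\cap B)}{\mu(B)},\qquad
\sigma_f(S)=\sum_{x\in S}(Lf(x))_+,\qquad s_f(B)=\left(\frac{\sigma_f(B)}{\gamma(B)}\right)^{1/q}.
$$
Enlarging $C_D$ if necessary, we assume $C_D=2^Q$ with $Q>1$.

**Testing.** For finitely supported $\varphi$, summation by parts gives
$$
\sum_x\varphi(x)Lf(x)=\sum_e\mu_e\langle\nabla_ef\rangle\nabla_e\varphi .
$$
We call this *testing $Lf$ with $\varphi$*. If $g$ is a nondecreasing $1$-Lipschitz function of $f$, then $\langle\nabla_ef\rangle\nabla_eg\ge|\nabla_eg|^p$.

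**Cutoffs.** For $B=B(x,r)$ with $r$ a positive integer, let $\eta_B=\min\{1,(2-2d(x,\cdot)/r)_+\}$. It equals $1$ on $\frac12B$, satisfies $|\nabla_e\eta_B|\le2/r$, and vanishes at both ends of every edge not contained in $B$. In particular $D(\eta_B)\le2^p\gamma(B)$.

**Convexity.** Let $\Phi$ be convex, with a supporting line of slope $a$ at $f(x)$. Then $\Phi(f(x))-\Phi(f(y))\le a\,(f(x)-f(y))$, so
$$
L(\Phi\circ f)(x)\le\langle a\rangle\,Lf(x).\tag{1}
$$

**Comparison.** Let $S$ be finite. If $Lf\le Lg$ on $S$, and $f\le g$ at all neighbours of $S$ outside $S$, then $f\le g$ on $S$. Indeed, suppose $\max_S(f-g)>0$. Some maximum point $x$ has a neighbour where $f-g$ is strictly smaller, and then $Lf(x)>Lg(x)$.

**Potentials.** By truncation and compactness, $\operatorname{cap}(F,U)$ is attained by a function $0\le h\le1$, the *potential* of $(F,U)$. It satisfies $Lh=0$ on $U\setminus F$, $Lh\ge0$ on $F$, and $Lh\le0$ outside $U$. So $\sigma_h$ is carried by $F$. Testing $Lh$ with $h$ and with $h\wedge t$ gives
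$$
\sigma_h(F)=\operatorname{cap}(F,U),\qquad D(h\wedge t)\le t\operatorname{cap}(F,U)\quad(t>0).\tag{2}
$$
Let $h'$ be the potential of $(F',U')$, where $F\subset F'$ and $U\subset U'$. Then
$$
h\le h',\qquad \sigma_{h'}(F)\le\operatorname{cap}(F,U).\tag{3}
$$
The first inequality is comparison on $U\setminus F$. Since $h=h'$ on $F$, it gives $Lh'\le Lh$ on $F$, and the second inequality follows.

**Lemma 3 (weak Sobolev inequality).** *Let $\kappa=Q/(Q-1)>1$. If $P_B(f=0)\ge\varepsilon>0$, then*
$$
P_B(f\ge1)\le C_\varepsilon\left(\frac{D(f;5B)}{\gamma(B)}\right)^{\kappa}.
$$

*Proof.* Let $r$ be the radius of $B$. Fix $x\in B$ with $f(x)\ge1$ and put $U_j=B(x,2^{1-j}r)$ for $j\ge0$. Then $B\subset U_0$, $2U_0\subset5B$, and $U_j=\{x\}$ for large $j$.

Let $a_j$ be the mean of $|f-f_{U_j}|$ over $U_j$. By (VD), $|f_{U_{j+1}}-f_{U_j}|\le C_Da_j$. Also $|f_{U_0}|\le C_\varepsilon a_0$, because $f$ vanishes on a proportion at least $\varepsilon C_D^{-2}$ of $U_0$. Telescoping and (P) give
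$$
1\le f(x)\le C_\varepsilon\sum_{j\ge0}2^{-j}\left(\frac{r^pD(f;2U_j)}{\mu(2U_j)}\right)^{1/p}.
$$
Since $\sum_j2^{-j}2^{j/p}<\infty$, for some $j$ the ball $U=2U_j$ satisfies $2^j\mu(U)\le C_\varepsilon r^pD(f;U)$. By (VD), $2^j\ge(\mu(B)/\mu(U))^{1/Q}$. Hence
$$
\frac{\mu(U)}{\mu(B)}\le C_\varepsilon\left(\frac{D(f;U)}{\gamma(B)}\right)^\kappa .
$$
We have one such ball $U\subset5B$ for each $x$. Choosing greedily in order of decreasing radius, we get a disjoint subfamily whose doubles cover $B\cap\{f\ge1\}$. Sum over this subfamily, using (VD) and $\sum b_i^\kappa\le(\sum b_i)^\kappa$. ∎

## 3. The iteration

Fix a parameter $\varepsilon\in(0,\frac12]$. For $\lambda>0$, call a function $w\ge0$ **$\lambda$-tame on $B$** if
$$
P_B(w=0)\ge\varepsilon\qquad\text{and}\qquad D(w\wedge t;5B)\le t\,\lambda^q\,\gamma(B)\quad\text{for all }t\ge\lambda .
$$
This property persists when $\lambda$ increases. It holds if and only if $w/\lambda$ is $1$-tame on $B$.

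Given $w\ge0$ and a ball $B$ of radius $r$, we sort the edges in $B$ by the larger of the two values of $w$ at their ends. For $0\le a<b\le\infty$, put
$$
J(a,b)=\frac1{r\,\gamma(B)}\sum_{\substack{e\subset B\\ a<\max_e w\le b}}\mu_e|\nabla_ew|^{q}.
$$
On these edges $\nabla_ew=\nabla_e(w\wedge b)$, and their total weight is at most $\mu(B\cap\{w>a\})$. So Hölder's inequality gives
$$
J(a,b)\le\left(\frac{D(w\wedge b;B)}{\gamma(B)}\right)^{q/p}P_B(w>a)^{1/p}.\tag{4}
$$

**Lemma 4.** *Let $\alpha=(\kappa-1)q/p>0$. If $w$ is $1$-tame on $B$, then for $t\ge1$,*
$$
P_B(w>t)\le C_\varepsilon t^{-\kappa q},\qquad J(t,\infty)\le C_\varepsilon t^{-\alpha}.
$$

*Proof.* The first bound is Lemma 3 for $f=(w\wedge t)/t$. Then (4) gives $J(t,2t)\le C_\varepsilon t^{q/p}\,t^{-\kappa q/p}=C_\varepsilon t^{-\alpha}$. Sum this over $t,2t,4t,\dots$ ∎

**Lemma 5 (tameness reproduces itself).** *There are constants $K=K_\varepsilon$ and $C_1$ with the following property. If $w$ is $\lambda$-tame on a ball $B$ of integer radius, then $w'=(w-K\lambda)_+$ is $\lambda'$-tame on $B'=\frac1{16}B$, where*
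$$
\lambda'=\tfrac12\lambda+C_1s_w(B).
$$

*Proof.* By scaling, assume $\lambda=1$. By Lemma 4, we can fix $K=K_\varepsilon\ge1$ so large that
$$
C_D^4\,P_B(w>K)\le\tfrac12,\qquad 4C_D^4\,J(K,\infty)\le2^{-q}.
$$
The first inequality and (VD) give $P_{B'}(w'=0)\ge\frac12\ge\varepsilon$.

Let $t>0$, $g=w'\wedge t$ and $\eta=\eta_B$. Test $Lw$ with $\eta g$. We have $\nabla_e(\eta g)=\bar\eta_e\nabla_eg+\bar g_e\nabla_e\eta$, where a bar denotes the average over the two ends of $e$. Therefore
$$
\sum_e\mu_e\,\bar\eta_e|\nabla_eg|^p\le\sum_x\eta g\,Lw+\sum_e\mu_e\,\bar g_e\,|\nabla_ew|^q|\nabla_e\eta| .
$$
Here $0\le g\le t$, and $\bar g_e=0$ unless $\max_ew>K$. Also $\eta=1$ on $5B'$. Hence
$$
D(g;5B')\le t\,\sigma_w(B)+2t\,\gamma(B)J(K,\infty).
$$
Since $\gamma(B)\le C_D^4\gamma(B')$, we obtain
$$
\frac{D(w'\wedge t;5B')}{t\,\gamma(B')}\le C_D^4\bigl(s_w(B)^q+2J(K,\infty)\bigr)\le\max\{2C_D^4\,s_w(B)^q,\ 2^{-q}\}\le(\lambda')^q,
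$$
with $C_1=(2C_D^4)^{1/q}$. ∎

**Proposition 6.** *Let $x\in V$ and let $-1\le n<N$ be integers. If $w$ is $\lambda$-tame on $B(x,2^N)$, then*
$$
\min_{B(x,2^n)}w\le C_\varepsilon\Bigl(\lambda+\sum_{k=n+1}^{N}s_w\bigl(B(x,2^k)\bigr)\Bigr).
$$

*Proof.* Let $U_j=B(x,2^{N-4j})$, and let $i$ be the first index with $N-4i\le n$. Starting from $w_0=w$ and $\lambda_0=\lambda$, define
$$
w_{j+1}=(w_j-K\lambda_j)_+,\qquad\lambda_{j+1}=\tfrac12\lambda_j+C_1s_w(U_j)\qquad(0\le j<i).
$$
By (1), $\sigma_{w_j}\le\sigma_w$. So Lemma 5 shows inductively that $w_j$ is $\lambda_j$-tame on $U_j$ for $j\le i$. In particular, $w_i=(w-K\sum_{j<i}\lambda_j)_+$ has a zero in $U_i\subset B(x,2^n)$. At that vertex,
$$
w\le K\sum_{j<i}\lambda_j\le2K\lambda+2KC_1\sum_{j<i}s_w(U_j).\qquad∎
$$

For $n=-1$ the proposition bounds $w(x)$ itself. We apply this case to a logarithm.

**Lemma 7.** *Let $B$ have radius $r\in\{1,2,4,\dots\}$. Let $v$ be superharmonic, with $v\ge0$ on $32B$. If $t>0$ and $P_B(v\ge t)\ge\beta>0$, then $v\ge c_\beta t$ on $B$.*

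*Proof.* By scaling, assume $t=1$. Adding a small constant and letting it tend to $0$, we may also assume $v>0$ on $32B$.

Let $\eta=\eta_{32B}$, and test $Lv\ge0$ with $\eta^p/v^q$, extended by zero outside $32B$. This gives $\sum_{e\subset32B}\mu_eT_e\ge0$, where, for $e=yz$ with $\theta=v(z)/v(y)\le1$,
$$
T_e=(1-\theta)^q\bigl(\eta(y)^p-\theta^{-q}\eta(z)^p\bigr).
$$
For $\theta<1$, convexity of the $p$-th power gives
$$
\eta(y)^p\le(\eta(z)+|\nabla_e\eta|)^p\le\theta^{-q}\eta(z)^p+(1-\theta)^{-q}|\nabla_e\eta|^p .
$$
So $T_e\le|\nabla_e\eta|^p$ on every edge. If $e\subset16B$, then $\eta=1$ at both ends, and with $\ell=\log(1/\theta)=|\nabla_e\log v|$,
$$
-T_e=(1-\theta)^q(\theta^{-q}-1)=\Bigl(2\sinh\frac\ell2\Bigr)^q\cdot2\sinh\frac{q\ell}2\ge q\,\ell^p .
$$
Summing over the edges, we get
$$
q\,D(\log v;16B)\le D(\eta)\le C\gamma(B).\tag{5}
$$

Fix $x\in B$ and let $B^*=B(x,2r)$, so that $B\subset B^*\subset3B$ and $5B^*\subset16B$. Put $w=(-\log v)_+$ on $32B$ and $w=0$ elsewhere. Then $P_{B^*}(w=0)\ge\varepsilon:=\beta C_D^{-2}$. By (5), $D(w;5B^*)\le\lambda^p\gamma(B^*)$ for a constant $\lambda=C$. Truncation does not increase energy, so $w$ is $\lambda$-tame on $B^*$.

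Since $w$ is a convex nonincreasing function of $v$, (1) gives $Lw\le0$ on $B^*$. Thus $\sigma_w(B^*)=0$, and Proposition 6 with $n=-1$ yields $w(x)\le C_\beta$. Hence $v(x)\ge e^{-C_\beta}$. ∎

## 4. Proof of the theorems

### Preparation

Let $n\ge0$. Choose $z$ with $d(o,z)=3\cdot2^n$ and let $Z=B(z,2^{n-1})$. Then $Z\subset B_{n+2}\setminus B_{n+1}$ and $B_{n+2}\subset16Z$, so
$$
P_{B_{n+2}}(V\setminus B_{n+1})\ge C_D^{-4}.\tag{6}
$$
From now on, tameness refers to $\varepsilon=C_D^{-4}$.

Apply Lemma 3 on $B_{n+2}$ to the potential of $(B_n,B_{n+1})$, using (6) and $P_{B_{n+2}}(B_n)\ge C_D^{-2}$. This gives $\operatorname{cap}(B_n,B_{n+1})\ge c\,\gamma(B_{n+2})$. The cutoff $\eta_{B_{n+1}}$ gives $\operatorname{cap}(B_n,B_{n+1})\le C\gamma(B_{n+2})$. So $\omega_n$ is comparable to
$$
\delta_n=\left(\frac{\operatorname{cap}(A_n,B_{n+1})}{\gamma(B_{n+2})}\right)^{1/q},
$$
and we work with $\delta_n$.

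Let $h_n$ be the potential of $(A_n,B_{n+1})$. If $\delta_n=0$, then $h_n=0$. Otherwise, (2) and (6) show that
$$
h_n\text{ is }\delta_n\text{-tame on }B_{n+2}.\tag{7}
$$
By (3), the $h_n$ increase to a limit $u$ with $0\le u\le1$. The limit is superharmonic, equals $1$ on $A$, and satisfies $Lu=0$ outside $A$. By comparison, every nonnegative superharmonic function that is at least $1$ on $A$ dominates each $h_n$. So $u$ is the function in Theorem 2. Put $m_n=\min_{B_n}u$, which is a nonincreasing sequence in $[0,1]$.

### The upper bound in Theorem 2

Let $N\ge n$ and $0\le k\le N+2$, and put $j=\min(k,N)$. By (3),
$$
\sigma_{h_N}(B_k)=\sigma_{h_N}(A_j)\le\operatorname{cap}(A_j,B_{j+1}),
$$
so $s_{h_N}(B_k)\le C\delta_j$ by (VD). By (7) and Proposition 6,
$$
\min_{B_n}h_N\le C\sum_{k=n}^N\delta_k .
$$
Letting $N\to\infty$ gives $m_n\le CW_n$.

### The lower bound in Theorem 2

We claim that, for all $n\ge0$,
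$$
m_n-m_{n+7}\ge c\,(1-m_{n+7})\,\delta_n.\tag{8}
$$
We may assume $\delta_n>0$ and $m_{n+7}<1$.

Let $B=B_{n+2}$, $r=2^{n+2}$ and $w=h_n/\delta_n$. Test $Lw$ with $\eta=\eta_{B_{n+1}}$. By (2), $\sum_x\eta Lw=\gamma(B)$. Since $|\nabla_e\eta|\le4/r$, this gives $J(0,\infty)\ge\frac14$.

By (2) again, $D(w\wedge t)\le t\gamma(B)$ for all $t>0$. So for $0<a<1<b$, (4) and Lemma 4 give
$$
\tfrac14\le J(0,a)+J(a,b)+J(b,\infty)\le a^{q/p}+b^{q/p}P_B(w>a)^{1/p}+Cb^{-\alpha}.
$$
Fix constants $a,b$ so that the first and last terms on the right are at most $\frac1{12}$. Then
$$
P_B(h_n>a\delta_n)\ge\beta:=12^{-p}b^{-q}.
$$

The function $v=u-m_{n+7}$ is superharmonic, and it is nonnegative on $32B=B_{n+7}$. Comparison on $B_{n+1}\setminus A_n$ shows that $v\ge(1-m_{n+7})h_n$ on $B$. So Lemma 7 applies with $t=a(1-m_{n+7})\delta_n$, and gives $v\ge ct$ on $B\supset B_n$. This is (8).

Now sum (8) over the indices $k\ge n$, and use $1-m_{k+7}\ge1-m_n$. For every $N\ge n$,
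$$
c\,(1-m_n)\sum_{k=n}^N\delta_k\le\sum_{k=n}^N(m_k-m_{k+7})\le7m_n .
$$
Rearranging and letting $N\to\infty$ gives $m_n\ge W_n/(C+W_n)$. This proves Theorem 2. ∎

### Proof of Theorem 1

Suppose $\Omega$ is $p$-massive, with function $v$. On $A$ this function takes its maximum value $1$, so $Lv\ge0$ there. Thus $v$ is superharmonic, and $u\le v$. Hence $m_n<1$ once $B_n$ meets $\Omega$. The lower bound in Theorem 2 then gives $W_n<\infty$.

Conversely, suppose the series converges. If $A=\emptyset$, the constant $\frac12$ shows that $\Omega$ is $p$-massive. Let $A\ne\emptyset$. The upper bound in Theorem 2 gives $m_n\to0$, so $u\not\equiv1$.

If $u(x)=1$ for some $x\in\Omega$, then $Lu(x)=0$ forces $u=1$ at all neighbours of $x$. As $\Omega$ is connected, this would give $u\equiv1$. Similarly, since $Lu\ge0$, a zero of $u$ would spread to all of $V$, contradicting $u=1$ on $A$. So $0<u<1$ on $\Omega$, and $u$ shows that $\Omega$ is $p$-massive. ∎

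### The version with global capacities

The same argument gives the variant in [Hao, Remark 1.6]. Suppose the graph is not $p$-parabolic, meaning that $\operatorname{cap}(F):=\lim_N\operatorname{cap}(F,B_N)>0$ for all finite $F\ne\emptyset$. Put $\tilde\omega_k=(\operatorname{cap}(A_k)/\gamma(B_k))^{1/q}$. Then $\sum\omega_k$ and $\sum\tilde\omega_k$ converge together.

One direction follows from $\tilde\omega_k\le C\omega_k$. For the other, fix $M\ge n$ and choose $N\ge M$ with $\operatorname{cap}(A_k,B_{N+1})\le2\operatorname{cap}(A_k)$ for $0\le k\le M$. Let $h$ be the potential of $(A_M,B_{N+1})$. By (3), $h_M\le h$ and $\sigma_h(B_k)\le2\operatorname{cap}(A_k)$ for all $k\ge0$. By (2) and (6), $h$ is either zero or $s_h(B_{N+2})$-tame on $B_{N+2}$. Apply Proposition 6 and let $M\to\infty$ to get $m_n\le C\sum_{k>n}\tilde\omega_k$. If this series converges, then $m_n<1$ for large $n$, and Theorem 2 gives $W_n<\infty$.
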